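\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\real}{{\mathbb R}}

\begin{document}

\baselineskip=18pt

\begin{center}
{\large\bf Integral diagonal pairs in an $\mathcal{N}$--set by a telescoping sum}
\footnotetext{{\em 2020 Mathematics Subject Classification}. Primary 11B75, 11H06, 11P21.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
Abstract
\end{center}
\begin{quote}
\small If the integer translates of a compact set cover the plane, then two points
of the set differ by an integer vector with no zero coordinate. This theorem is due to
Borisov and Jin and, independently, to Ljuji\'c and Sanabria. We give a short
self-contained proof in which one telescoping sum replaces all arguments about
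regions and their boundaries. We also show by an example that the three dimensional
analogue is false.
\end{quote}

Write $A+B$ and $A-B$ for the sumset and the difference set of $A,B\subseteq\real^d$.
Nathanson \cite{nathanson} calls a compact set $A\subseteq\real^d$ an
\emph{$\mathcal{N}$--set} if $A+\z^d=\real^d$. The following question comes from
P.\ Hegarty and was posed by Nathanson in 2009.

\begin{question}\label{mainque}
Is there an $\mathcal{N}$--set $A\subseteq\real^2$ for which every integer point of
$A-A$ lies on a coordinate axis?
\end{question}

The question is a test case for the problem of describing the sets $(A-A)\cap\z^d$.
Each of them is finite and symmetric, contains the origin, and generates $\z^d$.
For $d=1$ there is no other restriction \cite{nathanson}. For $d=2$ there is one, because
Question \ref{mainque} has a negative answer, as was shown by Borisov and Jin
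\cite{BJ} and by Ljuji\'c and Sanabria \cite{LS}.

Both proofs rest on the topology of plane regions. In \cite{BJ} a counterexample is
replaced by a union of small squares of least perimeter. One then finds a simply connected
component of its interior and moves it to shorten the perimeter. In \cite{LS} colored
regions of the torus are studied with the theorems of Jordan and van Kampen.
Sankar \cite{sankar} obtained more general restrictions, also by studying regions of the
torus. The proof below uses no regions, no connectedness and no extremal choice.
The only fact it quotes is that a compact set has positive distance from a closed set
disjoint from it.

\begin{theorem}\label{main}
If $A\subseteq\real^2$ is an $\mathcal{N}$--set, then
$x-y\in(\z\smallsetminus\{0\})^2$ for some $x,y\in A$.
\end{theorem}

\emph{Acknowledgements.} The use of a fine grid comes from \cite{BJ}, and the labelling
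of its vertices by integer vectors appears in \cite{LS}. Both papers contain a form of
Lemma \ref{cell}, which is proved directly here. In \cite{sankar} the differences of
labels are viewed as discrete one-forms. The new step is to finish by summing edge weights.
These weights are a discrete version of $u\,dv$ in Green's formula for area, and the
summation imitates the classical proof that the two coordinate classes of the torus have
nonzero cup product.

\bigskip

We fix some terms for the grid.

\begin{definition}
For a positive integer $n$, divide $[0,1]^2$ into $n^2$ equal squares, called cells.
The sides of the cells are called edges. Each edge is directed to the right or upward.
\end{definition}

\noindent {\bf Proof of Theorem \ref{main}}:\quad Suppose that the compact set $A-A$ is
disjoint from the closed set $D=(\z\smallsetminus\{0\})^2$. Take $n$ so large that the
distance between them exceeds $\sqrt2/n$. Choose one point of $A$ in each coset of
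$\z^2$, let $a(p)$ be the point chosen in $p+\z^2$, and put
\[f(p)=p-a(p)=(u(p),v(p))\in\z^2.\]
Since $a(p+z)=a(p)$ for $z\in\z^2$, we have
\begin{equation}\label{shift}
f(p+z)=f(p)+z\qquad(z\in\z^2).
\end{equation}

\begin{lemma}\label{cell}
On the four corners of any cell, $u$ is constant or $v$ is constant.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{cell}}:\quad For corners $p,q$ of the cell, the integer
vector $f(p)-f(q)$ is at distance $|p-q|\leqslant\sqrt2/n$ from $a(q)-a(p)\in A-A$, so it
is not in $D$. Thus any two corners agree in $u$ or in $v$. If $u(p)\neq u(q)$, then
$v(p)=v(q)$. Every other corner differs in $u$ from $p$ or from $q$, and so has this same
value of $v$.\quad $\Box$

\medskip

Give the edge from $p$ to $q$ the \emph{weight}
\[u(p)\,\bigl(v(q)-v(p)\bigr).\]
The weights of the four sides of a cell satisfy
\begin{equation}\label{balance}
\mbox{bottom}+\mbox{right}=\mbox{left}+\mbox{top}.
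\end{equation}
Indeed, if $v$ is constant on the corners, all four weights are $0$. If $u$ has the
constant value $c$ there, both sums equal $c\,(v(t)-v(s))$, where $s$ is the lower left
corner and $t$ is the upper right corner.

Add (\ref{balance}) over all cells. Each interior edge occurs once on each side of the
equation and cancels. Hence (\ref{balance}) also holds for the total weights of the four
sides of $[0,1]^2$.

By (\ref{shift}), translating the edge from $p$ to $q$ by $(0,1)$ preserves its weight,
while translating it by $(1,0)$ adds $v(q)-v(p)$. So the sides of $[0,1]^2$ satisfy
\[\mbox{top}=\mbox{bottom},\qquad \mbox{right}-\mbox{left}=v(0,1)-v(0,0)=1.\]
This contradicts (\ref{balance}).\quad $\Box$

\bigskip

The same sum proves the extension to any two lines, which is stated in \cite{BJ}.

\begin{theorem}\label{main2}
For an $\mathcal{N}$--set $A\subseteq\real^2$, no two lines through the origin cover
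$(A-A)\cap\z^2$.
\end{theorem}

\noindent {\bf Proof of Theorem \ref{main2}}:\quad Suppose that $l_1,l_2$ do. We may assume
$l_1\neq l_2$, so that the lines are the kernels of independent linear forms $\lambda,\mu$.
Repeat the proof above with $D=\z^2\smallsetminus(l_1\cup l_2)$, $u=\lambda\circ f$ and
$v=\mu\circ f$. As before, (\ref{balance}) holds for $[0,1]^2$. Translation by $z\in\z^2$
now adds $\lambda(z)(v(q)-v(p))$ to the weight of the edge from $p$ to $q$, so
\[\mbox{top}-\mbox{bottom}=\lambda(0,1)\,\mu(1,0),\qquad
\mbox{right}-\mbox{left}=\lambda(1,0)\,\mu(0,1).\]
By (\ref{balance}) these two numbers are equal, contrary to the independence of $\lambda$
and $\mu$.\quad $\Box$

\bigskip

Borisov and Jin close with the conjecture that, for an $\mathcal{N}$--set
$A\subseteq\real^3$, no three planes through the origin cover $(A-A)\cap\z^3$. This fails
for the coordinate planes. The example, which is independent of the proofs above, is
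suggested by the familiar dissection of a cube into five tetrahedra.

\begin{theorem}\label{three}
There is an $\mathcal{N}$--set $A\subseteq\real^3$ such that $A-A$ is disjoint from
$(\z\smallsetminus\{0\})^3$.
\end{theorem}

\noindent {\bf Proof of Theorem \ref{three}}:\quad Put $\|x\|=|x_1|+|x_2|+|x_3|$, and let
$A$ be the compact set of all $x\in[-\frac34,\frac34]^3$ such that
\[\|x\|\leqslant 1,\qquad\mbox{or}\qquad
\|x\|\leqslant 3/2\ \mbox{ and }\ x_1x_2x_3\geqslant 0.\]

Let $p\in[0,1]^3$. As $z$ runs over $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, the numbers
$\|p-z\|$ add up to $6$. So one of the points $x=p-z$ has $\|x\|\leqslant\frac32$. It also
has $x_1x_2x_3\geqslant0$, since $z$ has an even number of ones. If $x\notin A$, then
$\frac34<|x_i|\leqslant1$ for some $i$, and the absolute values of the other two
coordinates add up to less than $\frac34$. Changing $x_i$ by $\pm1$ makes its absolute
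value less than $\frac14$ and gives a point of $A$. Thus $A$ is an $\mathcal{N}$--set.

Suppose that $x,y\in A$ and $x-y\in(\z\smallsetminus\{0\})^3$. For each $i$ we have
$|x_i-y_i|\geqslant1$ and $|x_i|,|y_i|<1$, so $x_iy_i<0$. Then one of $x_1x_2x_3$ and
$y_1y_2y_3$ is negative, and the corresponding point has norm at most $1$. This gives
$3\leqslant\|x-y\|\leqslant1+\frac32$, a contradiction.\quad $\Box$

\end{document}
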